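\documentclass[letterpaper,11pt,abstract=true,headings=normal]{scrartcl}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[compress]{cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\PR{\mathbb{P}}
\newcommand\EXP{\mathbb{E}}
\newcommand\IND{\mathbf{1}}
\newcommand\EER{\mathcal{E}(\mathbf R)}

\begin{document}

\title{A short proof of the error exponent inner bound for compound channels
with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Variable length coding with feedback over a finite compound channel is
  revisited. Mahajan and Tatikonda showed that, at all rates below the
  capacities of the constituent channels, a fraction $T_\ell/(T_\ell+B_\ell)$
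  of the Burnashev exponent of channel $\ell$ is achievable simultaneously for
  all $\ell$. Here $T_\ell$ is the exponent of channel estimation and $B_\ell$
  is the zero-rate Burnashev exponent. Their scheme trains twice in every
  epoch. In this paper, it is shown that training once is enough, and that the
  bound then follows from the Yamamoto--Itoh argument with one more term in a
  union bound. The only coding result quoted is Shannon's theorem. The same
  proof lets the channel estimator abstain, which strictly improves the bound
  for a pair of complementary binary symmetric channels.
\end{abstract}

\section{Introduction}

A compound channel~\cite{Wolfowitz,BBT} is a DMC (discrete memoryless channel)
whose transition matrix is fixed, but is known to the terminals only as a member
of a family. We study a finite family $\mathcal Q=\{Q_1,\dots,Q_L\}$ of distinct
channels, with finite input alphabet $\mathcal X$, finite output alphabet
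$\mathcal Y$ and positive capacities $C_1,\dots,C_L$, used with noiseless
feedback. If a single rate must be promised for all members, the best one is
$\min_\ell C_\ell$ (see~\cite{SP}). Mahajan and Tatikonda~\cite{MT} let the rate
depend on the member in use. Performance is then described by a vector of rates
$(R_1,\dots,R_L)$ and a vector of error exponents $(E_1,\dots,E_L)$.

When the channel is known to be $Q_\ell$, Burnashev~\cite{Burnashev} showed that
the best exponent of variable length codes at rate $R_\ell$ is
$B_\ell(1-R_\ell/C_\ell)$, where
\begin{equation}\label{eq:B}
  B_\ell=\max_{x_A,x_R\in\mathcal X}
  D\big(Q_\ell(\cdot|x_A)\,\big\|\,Q_\ell(\cdot|x_R)\big).
\end{equation}
Yamamoto and Itoh~\cite{YI} attained this exponent by repeating an epoch made of
a message phase and a control phase. Tchamkerten and Telatar showed that it can
be attained without knowledge of the channel for some families~\cite{TTunknown},
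but not for all~\cite{TTuniversality,TTunknown}. More recent work on unknown
channels treats non-vanishing error probabilities~\cite{YT,Yavas}.

The main result of~\cite{MT} (Proposition~6 there) applies to every finite
family. Suppose that a training sequence identifies $Q_\ell$ with error exponent
$T_\ell>0$, for $\ell=1,\dots,L$. Then any rates $R_\ell<C_\ell$ are achievable
with
\begin{equation}\label{eq:MT}
  E_\ell\ \ge\ \frac{T_\ell}{T_\ell+B_\ell}\,B_\ell
  \Big(1-\frac{R_\ell}{C_\ell}\Big)
  \ =\ \frac{1-R_\ell/C_\ell}{1/T_\ell+1/B_\ell},
  \qquad \ell=1,\dots,L.
\end{equation}
The proof in~\cite{MT} is the only one known to us. It uses epochs of four
phases: training, message, re-training and control. The two channel estimates
make message errors and control errors independent, so that the probability of
error factors as a product. The concluding section of~\cite{MT} describes this
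independence as essential and argues against merging the training phases.

We prove~\eqref{eq:MT} with one training phase and no factorization. In each
epoch we estimate the channel and then run one Yamamoto--Itoh epoch for the
estimate. \emph{A wrong message is accepted only if the channel is misidentified
or a reject signal is misread on the correctly identified channel.} To give both
events probability about $2^{-s}$ takes $s/T_\ell$ training symbols and
$s/B_\ell$ control symbols. Together these must fill the fraction
$1-R_\ell/C_\ell$ of the time that the message leaves free, which
is~\eqref{eq:MT}. Taking $s=nT_\ell$ gives the training phase the same length
$n$ for every $\ell$, so it can be sent before anything is known about the
channel.

Besides the second training sequence and its estimator, this removes the
sublinear training length, the reference channel and the codes of positive error
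exponent that are used in~\cite{MT}. Little else can be removed: for $L=1$ and
$T_1=\infty$, the bound~\eqref{eq:MT} is the direct half of Burnashev's theorem,
and our argument reduces to that of Yamamoto and Itoh. The model, the use of
training, and the balancing of training errors against control errors are all
due to~\cite{MT}.

The proof is contained in Section~\ref{sec:scheme} and
Sections~\ref{sec:epoch}--\ref{sec:EER}. The remaining sections give
consequences.

\subsection*{Notation}

Logarithms are binary, $D(p\|q)$ is the Kullback--Leibler divergence, and $p^m$
is the $m$-fold product of $p$. We write $\PR_\ell$ and $\EXP_\ell$ for
probability and expectation when the channel in use is $Q_\ell$, and
$\IND\{\cdot\}$ for an indicator. Both $B_\ell$ and $T_\ell$ may be infinite; we
then use the last expression in~\eqref{eq:MT}, with $1/\infty=0$ and
$1/0=\infty$.

\section{Opportunistic rates and error exponents}\label{sec:model}

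We first recall the model of~\cite{MT}.

\begin{definition}[Coding scheme]
  A \emph{variable-rate variable-length coding scheme} has message sizes
  $M_1,\dots,M_L$. The transmitter holds $\mathbf W=(W_1,\dots,W_L)$, where
  $W_k$ is uniform on $\{1,\dots,M_k\}$ and the joint law is arbitrary. At time
  $i$ it sends $X_i=f_i(\mathbf W,Y^{i-1})$. At a stopping time $\tau$ of the
  outputs, with finite mean under every $Q_\ell$, the receiver computes from
  $Y^\tau$ an index $\hat L$ and an estimate $\hat W\in\{1,\dots,M_{\hat L}\}$.
  The \emph{probability of error} and the \emph{rate} under $Q_\ell$ are
  \[
    P_\ell=\PR_\ell(\hat W\ne W_{\hat L}),\qquad
    \bar R_\ell=\frac{\EXP_\ell[\log M_{\hat L}]}{\EXP_\ell[\tau]}.
  \]
\end{definition}

\begin{definition}[Error exponent region]
  A sequence of schemes \emph{opportunistically achieves}
  $\mathbf R=(R_1,\dots,R_L)$ if $\EXP_\ell[\tau]\to\infty$, $P_\ell\to0$ and
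  $\bar R_\ell\to R_\ell$ for every $\ell$. The \emph{error exponent region}
  $\EER$ consists of the vectors $\mathbf E\in[0,\infty]^L$ for which some such
  sequence satisfies
  \[
    \liminf\frac{-\log P_\ell}{\EXP_\ell[\tau]}\ge E_\ell,
    \qquad \ell=1,\dots,L.
  \]
\end{definition}

Along a subsequence all $L$ of these ratios converge in $[0,\infty]$, so the
lower limits may be replaced by limits, as in~\cite{MT}.

\begin{remark}\label{rem:closed}
  If finite vectors $\mathbf E^{(j)}\in\EER$ converge to
  $\mathbf E\in[0,\infty]^L$, then $\mathbf E\in\EER$. To see this, select from
  the $j$th sequence one scheme for which $\EXP_\ell[\tau]\ge j$,
  $P_\ell\le1/j$, $|\bar R_\ell-R_\ell|\le 1/j$ and
  $-\log P_\ell/\EXP_\ell[\tau]\ge E^{(j)}_\ell-1/j$ for all $\ell$.
\end{remark}

\begin{definition}[Training rule]\label{def:training}
  A \emph{training rule} specifies, for each $n$, an input sequence
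  $\sigma_n\in\mathcal X^n$ and an estimator
  $\theta_n\colon\mathcal Y^n\to\{0,1,\dots,L\}$, where the value $0$ means that
  the estimator abstains. The rule \emph{attains}
  $(T_1,\dots,T_L)\in(0,\infty]^L$ if, with $\sigma_n$ as input,
  \[
    \PR_\ell(\theta_n=\ell)\to1
    \quad\text{and}\quad
    \liminf_{n\to\infty}-\frac1n\log\PR_\ell\big(\theta_n\notin\{0,\ell\}\big)
    \ge T_\ell,\qquad \ell=1,\dots,L.
  \]
\end{definition}

The rules whose exponents enter~\eqref{eq:MT} in~\cite{MT} never abstain and are
required to have all $T_\ell>0$. Each of them therefore satisfies
Definition~\ref{def:training}.

\section{The coding scheme}\label{sec:scheme}

Fix rates $0\le R_\ell<C_\ell$ and a training rule that attains
$(T_1,\dots,T_L)$. We construct one scheme for each training length $n$.

\subsection{Parameters of the coding scheme}

Since $C_\ell>0$, we have $B_\ell>0$. For each $\ell$, fix real numbers
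\[
  0<t_\ell<T_\ell,\qquad 0<b_\ell<B_\ell,\qquad R_\ell<c_\ell<C_\ell,
  \qquad\text{and put}\quad
  \xi_\ell=\frac{1+t_\ell/b_\ell}{1-R_\ell/c_\ell}.
\]
The message size $M_\ell$, the code length $N_\ell$ and the control length
$m_\ell$ are given by
\[
  \log M_\ell=\lfloor n\xi_\ell R_\ell\rfloor,\qquad
  N_\ell=\lceil n\xi_\ell R_\ell/c_\ell\rceil,\qquad
  m_\ell=\lceil nt_\ell/b_\ell\rceil.
\]
By the definition of $\xi_\ell$,
\begin{equation}\label{eq:length}
  \Lambda_\ell\coloneqq n+N_\ell+m_\ell=n\xi_\ell+O(1).
\end{equation}

\subsection{Choice of codebooks}

Shannon's coding theorem~\cite[Theorem~7.7.1]{CT} states that, for any $c$ below
the capacity of a DMC, there are codes of length $N$ with at least $2^{cN}$
codewords whose maximal probability of error tends to zero as $N\to\infty$.
Since $M_\ell\le2^{c_\ell N_\ell}$, we may choose codebook $\ell$ with $M_\ell$
words of length $N_\ell$ so that its maximal probability of error over $Q_\ell$
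tends to zero as $n\to\infty$. (If $R_\ell=0$, then $M_\ell=1$ and $N_\ell=0$,
and no error is possible.)

\subsection{Choice of control sequences}

We use the direct half of the Chernoff--Stein lemma~\cite[Section~11.8]{CT} and
include its usual proof.

\begin{lemma}\label{lem:test}
  Let $p$ and $q$ be distributions on a finite set, let $0<b<D(p\|q)$, and
  define $A_m(p,q,b)=\{y: p^m(y)>2^{mb}q^m(y)\}$. Then
  \[
    q^m\big(A_m(p,q,b)\big)\le2^{-mb}
    \quad\text{and}\quad
    \lim_{m\to\infty}p^m\big(A_m(p,q,b)\big)=1.
  \]
\end{lemma}
\begin{proof}
  For the first claim, sum the defining inequality over the set. The second is
  the law of large numbers for $\log(p(Y)/q(Y))$ with $Y\sim p$. (If
  $D(p\|q)=\infty$, some letter has $p>0=q$, and it occurs with probability
  tending to one.)
\end{proof}

Let $x_{A,\ell}$ and $x_{R,\ell}$ attain the maximum in~\eqref{eq:B}. The
\textsc{accept} and \textsc{reject} sequences for $Q_\ell$ consist of $m_\ell$
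copies of $x_{A,\ell}$ and of $x_{R,\ell}$, respectively. The acceptance set is
\[
  \mathcal A_\ell=
  A_{m_\ell}\big(Q_\ell(\cdot|x_{A,\ell}),\,Q_\ell(\cdot|x_{R,\ell}),\,b_\ell\big).
\]

\subsection{Operation of the coding scheme}

The following epoch is repeated until the receiver stops. Through feedback, the
transmitter knows everything that the receiver computes.
\begin{enumerate}
  \item \textbf{Training phase.} The transmitter sends $\sigma_n$, and the
    receiver applies $\theta_n$ to obtain an estimate $k$. If $k=0$, the epoch
    ends and the next one begins.
  \item \textbf{Message phase.} The transmitter sends $W_k$ with codebook $k$,
    and the receiver decodes it as $\hat W$.
  \item \textbf{Control phase.} The transmitter sends the \textsc{accept}
    sequence for $Q_k$ if $\hat W=W_k$, and the \textsc{reject} sequence for
    $Q_k$ otherwise. If the $m_k$ outputs lie in $\mathcal A_k$, the receiver
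    stops and declares $\hat L=k$ and $\hat W$.
\end{enumerate}
No epoch uses the outputs of an earlier one. Hence, given the channel and the
value of $\mathbf W$, the epochs are independent repetitions of one experiment.

\section{Performance analysis}

\subsection{A preliminary result}\label{sec:epoch}

Let the channel be $Q_\ell$. Call an epoch \emph{good} if it stops with $k=\ell$
and $\hat W=W_\ell$, and \emph{false} if it stops with $\hat W\ne W_k$.

\begin{lemma}\label{lem:epoch}
  There is a sequence $\delta_n\to0$ such that, for all large $n$, every $\ell$
  and every value $\mathbf w$ of the message, a single epoch satisfies
  \[
    \PR_\ell(\text{not good}\mid\mathbf W=\mathbf w)\le\delta_n,\qquad
    \PR_\ell(\text{false}\mid\mathbf W=\mathbf w)\le2\cdot2^{-nt_\ell}.
  \]
\end{lemma}
\begin{proof}
  The epoch is good unless $k\ne\ell$, or codebook $\ell$ is used and decoded
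  wrongly, or the \textsc{accept} sequence for $Q_\ell$ is sent and its output
  misses $\mathcal A_\ell$. These three probabilities tend to zero, uniformly in
  $\mathbf w$, by Definition~\ref{def:training}, the choice of codebooks and
  Lemma~\ref{lem:test}.

  In a false epoch, either $k\notin\{0,\ell\}$, or $k=\ell$ and the
  \textsc{reject} sequence produces an output in $\mathcal A_\ell$. The first
  event has probability at most $2^{-nt_\ell}$ for large $n$, because
  $t_\ell<T_\ell$. The second has probability at most
  $2^{-m_\ell b_\ell}\le2^{-nt_\ell}$, by Lemma~\ref{lem:test}.
\end{proof}

\subsection{Error exponent region}\label{sec:EER}

\begin{proposition}\label{prop:main}
  Let $0\le R_\ell<C_\ell$ for $\ell=1,\dots,L$, and let some training rule
  attain $(T_1,\dots,T_L)$. Then $\mathbf R$ is opportunistically achievable and
  \[
    \left(\frac{1-R_1/C_1}{1/T_1+1/B_1},\ \dots,\
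          \frac{1-R_L/C_L}{1/T_L+1/B_L}\right)\in\EER.
  \]
\end{proposition}
\begin{proof}
  Fix $\ell$, and take $n$ so large that Lemma~\ref{lem:epoch} holds with
  $\delta_n\le1/2$. We argue conditionally on $\mathbf W=\mathbf w$. The bounds
  do not depend on $\mathbf w$, so they also hold unconditionally. Let $K$ be
  the number of epochs. A good epoch ends the communication, so
  $\PR_\ell(K>j)\le\delta_n^j$ for $j\ge0$, and $\EXP_\ell[K-1]\le2\delta_n$.

  \emph{Probability of error.} An error requires that some epoch be reached and
  be false. Hence
  \begin{equation}\label{eq:error}
    P_\ell\le\sum_{j\ge0}\delta_n^j\cdot2\cdot2^{-nt_\ell}\le4\cdot2^{-nt_\ell}.
  \end{equation}

  \emph{Expected length.} Each epoch lasts at most
  $\Lambda^*=\max_k\Lambda_k=O(n)$ channel uses, and a good one lasts exactly
  $\Lambda_\ell$. Therefore
  \[
    |\tau-\Lambda_\ell|\le
    \Lambda^*\big(\IND\{\text{the first epoch is not good}\}+K-1\big).
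  \]
  The right side has mean at most $3\delta_n\Lambda^*=o(n)$.
  By~\eqref{eq:length},
  \begin{equation}\label{eq:time}
    \EXP_\ell[\tau]=n\xi_\ell+o(n).
  \end{equation}

  \emph{Rate.} We have $\hat L=\ell$ with probability at least $1-\delta_n$, and
  $\log M_k=O(n)$ for every $k$. Hence
  \begin{equation}\label{eq:bits}
    \EXP_\ell[\log M_{\hat L}]=n\xi_\ell R_\ell+o(n).
  \end{equation}

  By~\eqref{eq:error}--\eqref{eq:bits}, the schemes opportunistically achieve
  $\mathbf R$, and
  \[
    \liminf_{n\to\infty}\frac{-\log P_\ell}{\EXP_\ell[\tau]}
    \ge\frac{t_\ell}{\xi_\ell}=\frac{1-R_\ell/c_\ell}{1/t_\ell+1/b_\ell},
    \qquad\ell=1,\dots,L.
  \]
  Let $t_\ell\uparrow T_\ell$, $b_\ell\uparrow B_\ell$ and
  $c_\ell\uparrow C_\ell$, and apply Remark~\ref{rem:closed}.
\end{proof}

This completes the proof of~\eqref{eq:MT}. The union over training rules that
never abstain is the inner bound of~\cite[Proposition~6]{MT}.

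\subsection{An explicit inner bound}

An estimator may profit from abstaining, because a rare abstention costs only a
retransmission. This is the principle of Forney's decision feedback~\cite{Forney},
and it is well known in hypothesis testing with a rejection
option~\cite{GHVK,LJ}. For a word $u=(u_1,\dots,u_d)\in\mathcal X^d$, define
\[
  T_\ell(u)=\min_{k\ne\ell}\ \frac1d\sum_{i=1}^d
  D\big(Q_k(\cdot|u_i)\,\big\|\,Q_\ell(\cdot|u_i)\big).
\]
The channels are distinct, so every $T_\ell(u)$ is positive whenever $u$
contains all the input letters.

\begin{corollary}\label{cor:explicit}
  If every $T_\ell(u)$ is positive, then the conclusion of
  Proposition~\ref{prop:main} holds with $T_\ell=T_\ell(u)$, $\ell=1,\dots,L$.
\end{corollary}
\begin{proof}
  By Remark~\ref{rem:closed}, it suffices to attain any vector with
  $0<T_\ell<T_\ell(u)$ for all $\ell$. Let $p_k$ be the law on $\mathcal Y^d$ of
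  the response of $Q_k$ to $u$, so that $dT_j<D(p_k\|p_j)$ whenever $k\ne j$.
  Let $\sigma_n$ consist of $m=\lfloor n/d\rfloor$ copies of $u$, followed by
  padding whose output is ignored. Declare $k$ if the output lies in
  $A_m(p_k,p_j,dT_j)$ for every $j\ne k$. At most one $k$ qualifies, since it
  must have strictly the largest likelihood. If none does, abstain.
  Lemma~\ref{lem:test} gives $\PR_\ell(\theta_n=\ell)\to1$ and
  $\PR_\ell(\theta_n=k)\le2^{-mdT_\ell}$ for each $k\notin\{0,\ell\}$.
\end{proof}

\subsection{Capacity}

The capacity region of~\cite[Corollary~1]{MT} now follows. Its converse needs a
condition, left implicit in~\cite{MT}, which prevents wrongly decoded bits from
contributing to the rate:\footnote{Some such condition is necessary. For the
family of Section~\ref{sec:example}, take $\tau=n$, $M_1=1$ and
$\log M_2=\lceil n^2p^{-n}\rceil$. Let the receiver guess $W_2$ blindly if all
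$n$ outputs are zero, and declare the trivial message $W_1$ otherwise. Then
$P_\ell\le(1-p)^n$, while $\bar R_\ell\ge n$.}
\begin{equation}\label{eq:proviso}
  P_\ell\,\max_k\log M_k=o\big(\EXP_\ell[\tau]\big),\qquad\ell=1,\dots,L.
\end{equation}
Our schemes satisfy~\eqref{eq:proviso}, by~\eqref{eq:error} and~\eqref{eq:time},
and the selection in Remark~\ref{rem:closed} can be made so as to preserve it.

\begin{corollary}
  Every $\mathbf R$ with $0\le R_\ell<C_\ell$ for all $\ell$ is
  opportunistically achieved by schemes that satisfy~\eqref{eq:proviso}.
  Conversely, any $\mathbf R$ achieved by such schemes has $R_\ell\le C_\ell$
  for all $\ell$.
\end{corollary}
\begin{proof}
  For the first claim, use the training rule of Corollary~\ref{cor:explicit}.

  For the converse, fix $Q_\ell$. Following~\cite{PPV}, let $\tilde Y_i=Y_i$ for
  $i\le\tau$, and let $\tilde Y_i$ be a blank symbol afterwards. The event
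  $\{\tau\ge i\}$ is determined by $\tilde Y^{i-1}$, so
  \[
    I(\mathbf W;\hat L,\hat W)
    \le\sum_{i\ge1}I(\mathbf W;\tilde Y_i\mid\tilde Y^{i-1})
    \le\sum_{i\ge1}C_\ell\,\PR_\ell(\tau\ge i)=C_\ell\,\EXP_\ell[\tau].
  \]
  Put $Z=\IND\{\hat W=W_{\hat L}\}\log M_{\hat L}$. Let $\mu$ be the joint law
  of $\mathbf W$ and $(\hat L,\hat W)$, and let $\nu$ be the product of their
  laws. Under $\nu$, an estimate of $W_k$ is correct with probability $1/M_k$,
  so $\EXP_\nu[2^Z]\le2$. Jensen's inequality, in its Donsker--Varadhan form,
  gives
  \[
    \EXP_\mu[Z]\le D(\mu\|\nu)+\log\EXP_\nu[2^Z]\le C_\ell\,\EXP_\ell[\tau]+1.
  \]
  Finally, $\EXP_\ell[\log M_{\hat L}]\le\EXP_\mu[Z]+P_\ell\max_k\log M_k$.
  Divide by $\EXP_\ell[\tau]$ and use~\eqref{eq:proviso}.
\end{proof}

The converse cannot be made strict, since a selection as in
Remark~\ref{rem:closed} also achieves the boundary points.

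\section{An example}\label{sec:example}

Take the example of~\cite{MT}: two binary symmetric channels with crossover
probabilities $p$ and $1-p$, where $0<p<1/2$. Write $d(\cdot\|\cdot)$ for the
binary divergence. The two channels have a common capacity $C$ and a common
zero-rate exponent $B=d(p\|1-p)=d(1-p\|p)$.

In~\cite{MT}, the training sequence is all zeros, and the fraction of ones in
the output is compared with a threshold $q\in(p,1-p)$. This rule attains
$T_1=d(q\|p)$ and $T_2=d(q\|1-p)$, for which Proposition~\ref{prop:main} returns
the exponents found there. Both $T_1$ and $T_2$ are smaller than $B$, so each
channel is guaranteed less than half of its Burnashev exponent.

With the same training sequence and an estimator that may abstain, we can take
$u=(0)$ in Corollary~\ref{cor:explicit}. Then $T_1(u)=T_2(u)=B$, and
\[
  \left(\frac B2\Big(1-\frac{R_1}C\Big),\
        \frac B2\Big(1-\frac{R_2}C\Big)\right)\in\mathcal E(R_1,R_2).
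\]
This is strictly larger in both coordinates, whatever the value of $q$. For
instance, when $p=0.1$ the threshold $q=1/2$ guarantees about $0.225$ of each
Burnashev exponent, and abstention raises this fraction to $0.5$.

\section{Conclusion}

The inner bound of Mahajan and Tatikonda is attained by placing a single
training phase in front of each Yamamoto--Itoh epoch. An epoch in which the
channel is misidentified can be counted as an error outright, so the behaviour
of codebooks and tests on the wrong channel never has to be examined.
Re-training serves to split the probability of error into a message factor and a
control factor, but the message factor contributes nothing to~\eqref{eq:MT}.

The case made in~\cite{MT} against a single training phase rests on a result of
Tchamkerten and Telatar~\cite{TTtraining}: over the family of binary symmetric
channels, training-based schemes obey an exponent bound whose slope vanishes at
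capacity. That result does not conflict with Proposition~\ref{prop:main}. Their
family is a continuum, whose members cannot be identified by training with a
positive exponent, whereas the members of a finite family always can.

We make no claim that these inner bounds are tight. In particular, the
conjecture of~\cite{MT} on the Pareto frontier of the error exponent region is
not addressed here.

\begin{thebibliography}{99}

\bibitem{Wolfowitz}
J.~Wolfowitz, ``Simultaneous channels,'' \emph{Arch. Rational Mech. Anal.},
vol.~4, pp.~371--386, 1959.

\bibitem{BBT}
D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacity of a class of
channels,'' \emph{Ann. Math. Statist.}, vol.~30, no.~4, pp.~1229--1241, 1959.

\bibitem{SP}
B.~Shrader and H.~Permuter, ``Feedback capacity of the compound channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, pp.~3629--3644, 2009.

\bibitem{MT}
A.~Mahajan and S.~Tatikonda, ``Opportunistic capacity and error exponent regions
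for compound channel with feedback,'' arXiv:0911.2023, 2009.

\bibitem{Burnashev}
M.~V. Burnashev, ``Data transmission over a discrete channel with feedback.
Random transmission time,'' \emph{Probl. Peredachi Inf.}, vol.~12, no.~4,
pp.~10--30, 1976.

\bibitem{YI}
H.~Yamamoto and K.~Itoh, ``Asymptotic performance of a modified
Schalkwijk--Barron scheme for channels with noiseless feedback,''
\emph{IEEE Trans. Inf. Theory}, vol.~25, no.~6, pp.~729--733, 1979.

\bibitem{TTunknown}
A.~Tchamkerten and I.~E. Telatar, ``Variable length coding over an unknown
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, pp.~2126--2145, 2006.

\bibitem{TTuniversality}
A.~Tchamkerten and I.~E. Telatar, ``On the universality of Burnashev's error
exponent,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~8, pp.~2940--2944,
2005.

\bibitem{YT}
R.~C. Yavas and V.~Y.~F. Tan, ``Variable-length feedback codes over known and
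unknown channels with non-vanishing error probabilities,'' arXiv:2401.16726,
2024.

\bibitem{Yavas}
R.~C. Yavas, ``Variable-length feedback coding with universal decoding and
bandit channel selection,'' arXiv:2610.36818, 2026.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\bibitem{Forney}
G.~D. Forney, Jr., ``Exponential error bounds for erasure, list, and decision
feedback schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~2,
pp.~206--220, 1968.

\bibitem{GHVK}
N.~Grigoryan, A.~Harutyunyan, S.~Voloshynovskiy, and O.~Koval, ``On multiple
hypothesis testing with rejection option,'' arXiv:1102.3520, 2011.

\bibitem{LJ}
A.~Lalitha and T.~Javidi, ``Reliability of sequential hypothesis testing can be
achieved by an almost-fixed-length test,'' arXiv:1605.04851, 2016.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic
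regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp.~4903--4925, 2011.

\bibitem{TTtraining}
A.~Tchamkerten and I.~E. Telatar, ``On the use of training sequences for channel
estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, pp.~1171--1176,
2006.

\end{thebibliography}

\end{document}
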